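\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
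\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Graph Laplacian spectrum via whitening]{A short proof of the spectral phase transition for graph Laplacians of high-dimensional noisy point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Wu described the spectrum of the Gaussian affinity matrix of a one-dimensional signal in high-dimensional noise, for all regions of signal-to-noise ratio (SNR) and two choices of bandwidth. We give a short proof based on one identity: the affinity matrix is the Hadamard product of a Gaussian kernel matrix on the line and the affinity matrix of the whitened data. The Fourier representation of the first factor replaces the high-order expansions, Mehler's formula and the theory of spiked covariance matrices. The proof gives better rates and fewer exceptional eigenvalues. We also correct one probability bound in the original statement and show that the corrected order is optimal.
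\end{abstract}

\maketitle

\section{Introduction}

Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} read the geometry of a point cloud from the spectrum of its graph Laplacian (GL). If the data carry high-dimensional noise, one needs to know how much of this spectrum comes from the signal. Ding and Wu \cite{DW} found a phase transition. Below a critical signal strength, all but finitely many eigenvalues follow a shifted Marchenko--Pastur (MP) law. Above it, the noisy matrix is close to the clean one. This paper proves their theorems by a shorter route.

For $\xb_1,\dots,\xb_n\in\R^p$, a constant $\upsilon>0$ and a bandwidth $h$, the \emph{affinity}, \emph{degree} and \emph{transition} matrices are
\[
\Wb(i,j)=\exp\Big(-\upsilon\frac{\|\xb_i-\xb_j\|^2}{h}\Big),\qquad
\Db=\diag(\Wb\mb 1),\qquad \Ab=\Db^{-1}\Wb .
\]
The GL is $h^{-1}(\Ib-\Ab)$.

\subsection{Mathematical setup}
We work with the model of the four theorems of \cite{DW}. The observations are i.i.d., and
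\begin{equation}\label{eq:model}
\xb_i=\zb_i+\yb_i,\qquad \zb_i=\sqrt\lambda\,\zeta_i\,\mb e_1,\qquad c_n:=n/p\asymp1,\qquad \lambda\asymp n^\alpha ,
\end{equation}
where $\alpha\ge0$ is fixed. The variable $\zeta_i$ and the entries of $\yb_i$ are independent and \emph{standard}. By this we mean that they have mean zero, variance one and uniformly bounded sub-Gaussian norms. The bandwidth is $h=p$ or $h=p+\lambda$.

Let $\Wb_1$ and $\Wb_y$ be the affinity matrices of $\{\zb_i\}$ and $\{\yb_i\}$. With $\circ$ denoting the Hadamard product,
\begin{equation}\label{eq:three}
\Wb=\Wb_1\circ\Wb_y\circ\Wb_c,\qquad
\Wb_c(i,j):=\exp\Big(-\frac{2\upsilon}{h}(\zb_i-\zb_j)^\top(\yb_i-\yb_j)\Big).
\end{equation}
Put
\[
\theta:=\frac{2\upsilon p}{h},\qquad \kappa:=e^{-\theta},\qquad
\Wb_a:=\kappa\Wb_1+(1-\kappa)\Ib,\qquad \widetilde\Wb_a:=\Wb_a\circ\Wb_c .
\]
In \cite{DW}, $\Wb_a$ is called $\Wb_{a_1}$ when $h=p$ and $\Wb_{a_2}$ when $h=p+\lambda$.

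\subsection{Some related works}
In the null case, El Karoui \cite{EK1} showed that a kernel matrix is close to a shifted Gram matrix plus a matrix of low rank. Kaushik, Romberg and Muthukumar \cite{KRM} simplified such approximations by decoupling; their bounds are in expectation and carry logarithmic factors. The entrywise comparison of noisy and clean kernel matrices goes back to El Karoui \cite{EK2}, and to El Karoui and Wu \cite{EKW} for transition matrices. Ding and Ma \cite{DM} extended the high SNR theory to other kernels and growing intrinsic dimension.

The closest work is \cite{DW} itself. For $\alpha<1$, it expands the entries of $\Wb$ to an order that grows as $\alpha\to1$, approximates each mixed Hadamard power by a matrix of low rank, and applies results on spiked covariance matrices. For $\alpha\ge1$, it combines \eqref{eq:three} with a separate estimate of $\|\Wb_1\|$ and with Mehler's formula. We know of no other proof that covers all the regions.

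Several of our tools are borrowed. Writing a Gaussian kernel as a diagonal scaling of an exponential kernel is standard; see \cite{LCK} for its use with noisy data. Part (1) of Lemma \ref{lem:K} is a case of Schur's product theorem. Part (3) follows the principle that approximation by polynomials forces eigenvalue decay; see Belkin \cite{Bel}. In Lemma \ref{lem:null} we group the coordinates of a vector by size, as in \cite{ALPT}. Lemma \ref{lem:weyl} adapts the non-localization argument of Erd\H os, Schlein and Yau \cite[Theorem 7.1]{ESY}.

\subsection{An overview of our results}
Let $\ub_i$ be the \emph{whitened} observation, obtained by dividing the first coordinate of $\xb_i$ by $\sqrt{1+\lambda}$. The matrix $\Ub=[\ub_1\cdots\ub_n]$ has independent standard entries, whatever $\lambda$ is, and
\[
\|\xb_i-\xb_j\|^2=\lambda(u_{i1}-u_{j1})^2+\|\ub_i-\ub_j\|^2 .
\]
Let $\Nb$ be the affinity matrix of $\{\ub_i\}$. Then, exactly,
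\begin{equation}\label{eq:key}
\Wb=\Kb\circ\Nb,\qquad \Kb(i,j):=e^{-(s_i-s_j)^2/2},\qquad s_i:=\sqrt{2\upsilon\lambda/h}\;u_{i1}.
\end{equation}
So $\Nb$ is a null affinity matrix, the signal strength appears only in the spread of $n$ points on a line, and there is no cross term. The two factors are dependent, but we never need independence between them.

When $\alpha<1$, the points $s_i$ are close to zero. Then $\Kb$ has nearly finite rank, and Hadamard multiplication by $\Kb$ hardly changes a matrix of bounded norm. Hence only $\Nb$ has to be expanded, and only to second order. When $\alpha\ge1$, we replace the off-diagonal entries of $\Nb$ by $\kappa$, and what remains is a question about points on a line. We use no lemma from \cite{DW}. The only input beyond standard concentration is eigenvalue rigidity for a Gram matrix with no signal and no kernel, and it is needed only for $\alpha<1$.

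Sections \ref{sec:main1} and \ref{sec:main2} state the results. Remarks \ref{rem:low}, \ref{rem:high} and \ref{rem:A} compare them with \cite{DW} and list every point where they differ from the printed statements. Appendix \ref{app:pre} contains three lemmas, and Appendices \ref{app:proof1} and \ref{app:proof2} prove the theorems. Appendix \ref{app:ex} gives two counterexamples.

\smallskip
\noindent\textbf{Conventions.} The constants $c,C>0$ do not depend on $n$, which is large. An event holds \emph{with high probability} (w.h.p.) if, for every $D$, its probability is at least $1-n^{-D}$ for large $n$. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le n^\delta Y$ w.h.p.\ for each $\delta>0$, uniformly in any indices. Eigenvalues $\lambda_i(\cdot)$ are in decreasing order, $\|\cdot\|$ is the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order.

\section{Main results (I): the bandwidth $h=p$}\label{sec:main1}

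\subsection{Some definitions}
The MP law has density $\sqrt{(x_+-x)(x-x_-)}/(2\pi c_nx)$ on $[x_-,x_+]$, where $x_\pm=(1\pm\sqrt{c_n})^2$, and an atom of mass $(1-c_n^{-1})_+$ at zero. For $i\le\min\{n,p\}$, let $\gamma_i\in[x_-,x_+]$ be the point with mass $i/n$ to its right. Let $\nu$ be the image of the MP law under $x\mapsto\kappa\theta x+1-\kappa-\kappa\theta$. Its quantiles are
\[
\gamma_\nu(i):=\kappa\theta\gamma_i+1-\kappa-\kappa\theta .
\]
For $h=p$ this is the law $\nu_0$ of \cite{DW}, with the MP law in its usual normalization. For $p<i<n$ the equation defining the quantiles in \cite{DW} has no solution. Accordingly, for $\epsilon\in(0,1)$ we put $n_\epsilon:=\lfloor\min\{p,(1-\epsilon)n\}\rfloor$.

\subsection{Low signal-to-noise region $0\le\alpha<1$}

\begin{theorem}\label{thm:low}
Suppose \eqref{eq:model} holds with $0\le\alpha<1$, and $h=p$. Fix $\epsilon\in(0,1)$ and an integer $m\ge1$. There is a constant $C$ such that w.h.p.
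\begin{equation}\label{eq:low}
|\lambda_i(\Wb)-\gamma_\nu(i)|\le C\Big(n^{-1/2}+\frac\lambda p+n\Big(\frac\lambda p\Big)^m\Big),\qquad m<i\le n_\epsilon .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:low}
For $\alpha\le1/2$, take $m=3$. The error is then $Cn^{-1/2}$ for all $i>3$. This implies Theorem 2.3 (bounded region) and Theorem 2.5(1) (slowly divergent region) of \cite{DW}, whose errors are at least $n^{-1/4}$. For $1/2\le\alpha<1$, take $m=\mathfrak d:=\lceil1/(1-\alpha)\rceil+1$. The error is then $C\lambda/p$ for all $i>\mathfrak d$. This implies \cite[Theorem 2.5(2)]{DW}, which allows $C4^{\mathfrak d}$ exceptional eigenvalues.

The proof in \cite{DW} separates these two cases at $\alpha=1/2$, as we do, while the statement there separates them at $1/2-\epsilon$ for small $\epsilon$. For each fixed $\alpha$ the two versions agree once $\epsilon$ is small enough. If one instead allows $1/2-\epsilon\le\alpha<1/2$, the printed part (2) asks for an error $C\lambda/p$ that is smaller than $n^{-1/2}$. That bound is proved neither in \cite{DW} nor here; we obtain $Cn^{-1/2}$.
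\end{remark}

\subsection{High signal-to-noise region $\alpha\ge1$}

\begin{theorem}\label{thm:high}
Suppose \eqref{eq:model} holds with $\alpha\ge1$, and $h=p$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:close}
n^{-1}\|\Wb-\Wb_a\|\prec n^{-1/2}.
\end{equation}
For every $D>0$ there is a constant $C$ such that w.h.p.
\begin{equation}\label{eq:decay}
0\le\lambda_i(\Wb_a)-(1-\kappa)\le n^{-D},\qquad i\ge C\big(1+\sqrt{\lambda/h}\big)\log n .
\end{equation}
\item Suppose also that $\zeta_1$ has a density bounded by a constant. Then
\begin{equation}\label{eq:tilde}
n^{-1}\|\Wb-\widetilde\Wb_a\|\prec n^{-\alpha/2}+n^{-3/2}.
\end{equation}
For fixed $t\in(0,1)$, with probability $1-O(n^{2-t(\alpha-1)/2})$,
\begin{equation}\label{eq:identity}
\|\Wb-\Ib\|\le ne^{-\upsilon(\lambda/p)^{1-t}},\qquad
\|\widetilde\Wb_a-\Ib\|\le2ne^{-\upsilon(\lambda/p)^{1-t}} .
\end{equation}
\end{enumerate}
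\end{theorem}

\begin{remark}\label{rem:high}
This is \cite[Theorem 2.7]{DW}. There, part (1) is stated for $\alpha<2$ and part (2) for $\alpha\ge2$. For $1<\alpha<2$, the threshold $Cn^{\alpha-1}$ of \cite{DW} is improved in \eqref{eq:decay} to $Cn^{(\alpha-1)/2}\log n$.

Part (2) contains two necessary corrections, which Appendix \ref{app:ex} verifies. First, the failure probability of \eqref{eq:identity} is printed as $O(n^{1-t(\alpha-1)/2})$. That is false for a uniform signal, and the order above is optimal. Second, \cite{DW} assumes only that $\zeta_1$ is a continuous random variable, although its proof uses a bound on the density. Without such a bound, \eqref{eq:tilde} can fail.
\end{remark}

\section{Main results (II): the bandwidth $h=p+\lambda$}\label{sec:main2}

Let $\Ab_1$ and $\Ab_a=\Db_a^{-1}\Wb_a$ be the transition matrices of $\Wb_1$ and $\Wb_a$.

\begin{theorem}\label{thm:adapt}
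Suppose \eqref{eq:model} holds and $h=p+\lambda$.
\begin{enumerate}
\item If $\alpha<1$, the conclusion of Theorem \ref{thm:low} holds.
\item If $\alpha\ge1$, then \eqref{eq:close} holds, and \eqref{eq:decay} holds for $i\ge C\log n$. If $\alpha>1$, then $n^{-1}\|\Wb-\Wb_1\|\prec n^{-1/2}+n^{1-\alpha}$.
\item If $\alpha\ge1$, then $\|\Ab-\Ab_a\|\prec n^{-1/2}$, and w.h.p.\ the $i$-th singular value of $\Ab_a-(1-\kappa)\Db_a^{-1}$ is at most $n^{-D}$ for $i\ge C\log n$. If $\alpha>1$, then $\|\Ab-\Ab_1\|\prec n^{-1/2}+n^{1-\alpha}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:A}
This is \cite[Theorem 3.1]{DW}. The shift used there in part (1) is $1-(1+\theta)e^{-2\upsilon}$. It differs from ours by $O(\lambda/p)$, which the error absorbs. The analogue of \eqref{eq:decay} for $\Ab_a$ is not written out in \cite{DW}. The factor $\Db_a^{-1}$ in it cannot be replaced by $n^{-1}$: every eigenvalue of $n\Ab_a$ is at least $(1-\kappa)/(\kappa+n^{-1})$, which stays away from $1-\kappa$ when $\alpha=1$.
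\end{remark}

\section{Discussion and conclusion}

The phase transition reflects the spread $\sqrt{\lambda/h}$ of the points $s_i$. When they collapse to zero, the $(m+1)$-st eigenvalue of $\Kb$ is $O(n(\lambda/p)^m)$, and the bulk of $\Wb$ is that of $\Nb$. When they occupy a range of order one, $\Kb$ has $O(\log n)$ non-negligible eigenvalues. When they are all far apart, $\Kb$ and $\Wb$ are close to $\Ib$. The identity \eqref{eq:key} is special to the Gaussian kernel, for which the theorems of \cite{DW} are stated. We have not treated the remarks and corollaries of \cite{DW}, such as those on other kernels and on data-driven bandwidths.

\appendix

\section{Preliminary results}\label{app:pre}

Throughout, $h$ is either bandwidth, so $0<\theta\le2\upsilon$. Put
\[
\Gb:=p^{-1}\Ub^\top\Ub,\qquad \phi_j:=\Gb(j,j)-1,\qquad \Phi:=\diag(\phi_j).
\]

\subsection{Some standard facts}
We use the Weyl, Courant--Fischer and Cauchy interlacing theorems. We also use that $\|\Xb\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum.

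If $\ub$ has independent standard entries and $\mb T$ is symmetric, then $Z=\ub^\top\mb T\ub-\tr\mb T$ satisfies the Hanson--Wright inequality \cite{RV} and, by integration, its exponential form:
\begin{equation}\label{eq:HW}
\begin{aligned}
\Prob(|Z|>x)&\le2\exp\big(-c\min\{x^2/\|\mb T\|_F^2,\ x/\|\mb T\|\}\big),\\
\E e^{xZ}&\le\exp\big(Cx^2\|\mb T\|_F^2\big)\qquad\text{for }|x|\le c/\|\mb T\| .
\end{aligned}
\end{equation}
From \cite[Chapter 4]{Ver} we take the following facts. We have $\|\Gb\|\le C_0$ w.h.p. The unit sphere of $\R^k$ has a $\frac12$-net of size at most $5^k$ and a $\frac14$-net of size at most $9^k$. The maximum modulus of a linear form on the first net, or of a quadratic form on the second, is at least half of that on the sphere.

Let $\xi_1,\dots,\xi_n$ be independent, with uniformly bounded moments of each order. The Markov and Marcinkiewicz--Zygmund inequalities give
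\begin{equation}\label{eq:lln}
\max_j|\xi_j|\prec1,\qquad \sum_j|\xi_j|^q\le C_qn\quad\text{w.h.p., for each fixed }q>0 .
\end{equation}
This applies to $u_{j1}$, and by \eqref{eq:HW} to $\sqrt n\,\phi_j$. Conditionally on $\ub_i$, it applies to $\ub_j^\top\ub_i/\|\ub_i\|$, $j\ne i$. Hence $\phi_i\prec n^{-1/2}$ and $\Gb(i,j)\prec n^{-1/2}$ for $i\ne j$, and w.h.p.
\begin{equation}\label{eq:sums}
\sum_j\phi_j^2\le C,\qquad \max_i\sum_{j\ne i}|\Gb(i,j)|^3\le Cn^{-1/2}.
\end{equation}

Finally, we use rigidity \cite[Theorem 2.10]{BEKYY}. For a matrix $\Ub$ with independent standard entries and fixed $\eta>0$, it gives $\lambda_i(\Gb)-\gamma_i\prec n^{-2/3}$ for $i\le(1-\eta)\min\{n,p\}$, and for all $i\le\min\{n,p\}$ if $|c_n-1|\ge\eta$. Consequently, for $i,j\le n_\epsilon$,
\begin{equation}\label{eq:rigid}
\lambda_i(\Gb)-\gamma_i\prec n^{-2/3},\qquad \gamma_i\ge c,\qquad |\gamma_i-\gamma_j|\le C(|i-j|/n)^{2/3}.
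\end{equation}
For the first two bounds, distinguish $p\ge(1-\epsilon/2)n$ from $p<(1-\epsilon/2)n$. In the former case the MP density, which is at most $Cx^{-1/2}$, has mass at least $\epsilon/2$ below $\gamma_i$. In the latter case $x_-\ge c$. The third bound holds because the density is at least $c\sqrt{(x_+-x)(x-x_-)}$.

\subsection{The Gaussian kernel on the line}

\begin{lemma}\label{lem:K}
Let $s_1,\dots,s_n$ be any real numbers, $\Kb(j,k)=e^{-(s_j-s_k)^2/2}$ and $\Sb=\diag(s_j)$. Then $\Kb\succeq0$, and the following hold for every symmetric $\Xb$.
\begin{enumerate}
\item If $\Delta$ is diagonal and $\pm\Xb\preceq\Delta$, then $\pm\Kb\circ\Xb\preceq\Delta$.
\item $|\vb^\top(\Kb\circ\Xb-\Xb)\vb|\le2\|\Xb\|\,\|\Sb^2\vb\|\,\|\vb\|$ for all $\vb\in\R^n$.
\item For a finite nonempty $\mathcal C\subset\R$, an index set $J$ and an integer $m\ge1$,
\[
\lambda_i(\Kb)\le\frac1{m!}\sum_{j\notin J}\big(2\dist(s_j,\mathcal C)^2\big)^m,\qquad i>m|\mathcal C|+|J| .
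\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\sim\mathcal N(0,1)$. Then $\Kb(j,k)=\E e^{\ri g(s_k-s_j)}$, so $\Kb$ is the Gram matrix of the variables $e^{\ri gs_j}$ in $L^2$, and
\[
\vb^\top(\Kb\circ\Xb)\vb=\E f(g),\qquad f(x):=\langle e^{\ri x\Sb}\vb,\Xb e^{\ri x\Sb}\vb\rangle .
\]
Part (1) follows because $e^{\ri x\Sb}$ is unitary and commutes with $\Delta$. For (2), note that
\[
|f''|\le2\|\Xb\|\big(\|\Sb^2\vb\|\|\vb\|+\|\Sb\vb\|^2\big)\le4\|\Xb\|\|\Sb^2\vb\|\|\vb\|
\]
and $|\E f(g)-f(0)|\le\frac12\sup|f''|$.

For (3), let $V$ be spanned by $g^ke^{\ri gx}$ for $0\le k<m$ and $x\in\mathcal C$, together with $e^{\ri gs_j}$ for $j\in J$. By Taylor's formula, the squared distance from $e^{\ri gs}$ to $V$ is at most
\[
\dist(s,\mathcal C)^{2m}\,\E g^{2m}/(m!)^2\le\big(2\dist(s,\mathcal C)^2\big)^m/m! .
\]
Projecting onto $V$ and $V^\perp$ splits $\Kb$ into two Gram matrices. The first has rank at most $m|\mathcal C|+|J|$. The trace of the second is at most the claimed bound.
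\end{proof}

\subsection{The null affinity matrix}
Put
\[
\Mb:=\kappa\theta\Gb+(1-\kappa-\kappa\theta)\Ib,\quad b_j:=e^{-\theta\Gb(j,j)/2},\quad \Bb:=\diag(b_j),\quad \omega:=1+\frac{\theta^2}{2p},
\]
so that $\Nb(i,j)=b_ib_je^{\theta\Gb(i,j)}$. The next lemma is a quantitative form of El Karoui's approximation \cite{EK1}.

\begin{lemma}\label{lem:null}
W.h.p., $\pm(\Nb-\omega\mb b\mb b^\top-\Mb)\preceq Cn^{-1/2}(\Ib+n\Phi^2)$.
\end{lemma}

\begin{proof}
Let $\Hb$ be symmetric with zero diagonal and $\Hb(i,j)=\Gb(i,j)^2-\Gb(j,j)/p$ for $j<i$. We first show that $\|\Hb\|\le Cn^{-1/2}$ w.h.p.

Fix $\ell\in\{1,2,4,\dots\}$ with $\ell\le n$, and an index set $J$ with $|J|\le2\ell$. Take a unit vector $\ab\in\R^J$ and $\wb\in\ell^{-1/2}\{\pm1\}^J$. Then
\[
\ab^\top\Hb\wb=\sum_i(\ub_i^\top\mb T_i\ub_i-\tr\mb T_i),\qquad
\mb T_i:=p^{-2}\sum_{j<i}(a_iw_j+w_ia_j)\ub_j\ub_j^\top .
\]
Replace $\mb T_i$ by zero if $\|[\ub_1\cdots\ub_{i-1}]\|^2>C_0p$. This changes nothing on the event $\|\Gb\|\le C_0$. Now $\mb T_i$ depends only on the earlier columns, and
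\[
\|\mb T_i\|_F\le C(|a_i|+|w_i|)/p,\qquad \|\mb T_i\|\le C/(p\sqrt\ell).
\]
Apply the second bound of \eqref{eq:HW} with $x=cp\sqrt\ell$ to one column at a time. Markov's inequality gives
\[
\Prob\big(\ab^\top\Hb\wb>C_1(n\ell)^{1/4}/p,\ \|\Gb\|\le C_0\big)\le\exp\big(C\ell-cC_1n^{1/4}\ell^{3/4}\big).
\]
With $\ab$ in a $\frac12$-net, there are at most $(Cn/\ell)^{2\ell}\le\exp(Cn^{1/4}\ell^{3/4})$ triples $(J,\ab,\wb)$. Take $C_1$ large, and use a union bound and convexity in $\wb$. W.h.p., for all $\ell$ and $J$ and all $\ab,\wb\in\R^J$ with $\|\wb\|_\infty\le\ell^{-1/2}$,
\[
|\ab^\top\Hb\wb|\le C(n\ell)^{1/4}p^{-1}\|\ab\| .
\]
Given a unit vector $\vb$, rank its coordinates by decreasing modulus, and let $\vb_\ell$ keep those with rank in $[\ell,2\ell)$. Then $\|\vb_\ell\|_\infty\le\ell^{-1/2}$, and summing over dyadic indices,
\[
|\vb^\top\Hb\vb|=\Big|\sum_\ell\Big(\vb_\ell+2\sum_{k<\ell}\vb_k\Big)^\top\Hb\vb_\ell\Big|\le\frac Cp\sum_\ell(n\ell)^{1/4}\le Cn^{-1/2}.
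\]

Next, write $(e^{\theta\Gb(i,j)})_{i,j}=\omega\mb 1\mb 1^\top+\kappa^{-1}\Mb+\mb R+\Psi$, where $\Psi$ is diagonal and $\mb R$ has zero diagonal. W.h.p., Taylor's formula gives $|\Psi(j,j)|\le C(|\phi_j|+n^{-1})$ and
\[
\mb R(i,j)=\frac{\theta^2}2\Big(\Hb(i,j)+\frac{\phi_{\min\{i,j\}}}p\Big)+O(|\Gb(i,j)|^3),\qquad i\ne j.
\]
Bound the matrix $(\phi_{\min\{i,j\}}/p)$ by its Frobenius norm and the cubic term by its row sums. By \eqref{eq:sums}, $\|\mb R\|\le Cn^{-1/2}$. Finally, multiply by $\Bb$ on both sides. Since $b_j=\sqrt\kappa\,(1+O(|\phi_j|))$ and $\|\Mb\|\le C$,
\[
|\vb^\top(\Nb-\omega\mb b\mb b^\top-\Mb)\vb|\le C\big(n^{-1/2}\|\vb\|^2+\|\Phi\vb\|\|\vb\|\big)\le Cn^{-1/2}\big(\|\vb\|^2+n\|\Phi\vb\|^2\big).\qedhere
\]
\end{proof}

\subsection{Diagonal perturbations of the Gram matrix}
Up to a factor $n^\delta$, the next lemma is just Weyl's inequality. Its only role is to obtain a constant in \eqref{eq:low}, as stated in \cite[Theorem 2.5(2)]{DW}; the estimates in the proof there are of type $\prec$. The other low SNR statements of \cite{DW} do not need it.

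\begin{lemma}\label{lem:weyl}
Let $n^{-1/2}\le\rho\le n^{-c}$ be deterministic. Let $\Delta\succeq0$ be diagonal, possibly dependent on $\Gb$, with $\|\Delta\|\prec1$ and $\tr\Delta^{12}\le Cn$ w.h.p. Then w.h.p.\ $|\lambda_i(\Gb\pm\rho\Delta)-\lambda_i(\Gb)|\le C\rho$ for all $i\le n_\epsilon$.
\end{lemma}

\begin{proof}
Put $r=\sqrt\rho$ and $E=\lambda_i(\Gb)$. Let $V_i$ be spanned by the eigenvectors of $\Gb$ with eigenvalues within $r$ of $E$. We claim that w.h.p., for all $i\le n_\epsilon$, all unit $\vb\in V_i$ and all index sets $J$,
\begin{equation}\label{eq:spread}
\|\vb_J\|^2\le C(|J|/n+r^3)^{1/6}.
\end{equation}
Enlarging $J$ or $C$, we may assume that $\sigma:=|J|/n$ lies between $r^3$ and a small constant. Put $k=\lceil n\sqrt\sigma\rceil\ge|J|$, and fix $2k$ consecutive indices in $[1,n_\epsilon]$ that include $i$. Keep the singular values of $\Ub_{J^c}$ that correspond to the first $k$ of these indices. This gives $\Ub_{J^c}\mb Q=\sqrt p\,\mb O\Lambda^{1/2}$, where $\Lambda$ is diagonal and $\mb Q,\mb O$ have $k$ orthonormal columns. Interlacing and \eqref{eq:rigid} give $\Lambda\succeq c\Ib$ and $\|\Lambda-E\Ib\|\le C\sigma^{1/3}$. The vector
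\[
\mb Q^\top[(\Gb-E\Ib)\vb]_{J^c}=(\Lambda-E\Ib)\mb Q^\top\vb_{J^c}+p^{-1/2}\Lambda^{1/2}\mb O^\top\Ub_J\vb_J
\]
has norm at most $r\le\sigma^{1/3}$. Hence $\|\mb O^\top\Ub_J\vb_J\|^2\le Cp\sigma^{2/3}$.

On the other hand, $\mb O$ is independent of $\Ub_J$, and $\Ub_J\wb$ has independent standard entries for each fixed unit $\wb$. By \eqref{eq:HW} and a $\frac14$-net, $\|\Ub_J^\top\mb O\mb O^\top\Ub_J-k\Ib\|\le k/2$ except with probability $2\cdot9^{|J|}e^{-ck}$. Since $\binom n{|J|}9^{|J|}\le(9e/\sigma)^{\sigma n}\le e^{ck/2}$ and $k\ge\sqrt n$, this holds w.h.p.\ for all $i$ and $J$ at once. Therefore $\|\vb_J\|^2\le Cp\sigma^{2/3}/k\le C\sigma^{1/6}$, which proves \eqref{eq:spread}.

The set $J_x=\{j:\Delta(j,j)>x\}$ has at most $Cnx^{-12}$ elements. So for unit $\vb\in V_i$,
\[
\vb^\top\Delta\vb=\int_0^{\|\Delta\|}\|\vb_{J_x}\|^2\,dx\le1+C\int_1^\infty x^{-2}\,dx+C\sqrt r\,\|\Delta\|\le C .
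\]
Now let $\vb$ be a unit vector in the span of the eigenvectors of $\Gb$ with indices $i,\dots,n$. Write $\vb=\vb'+\vb''$ with $\vb'\in V_i$ and $\vb''\perp V_i$. Then
\[
\vb^\top(\Gb+\rho\Delta)\vb\le E-r\|\vb''\|^2+2\rho\,\vb'^\top\Delta\vb'+2\rho\|\Delta\|\|\vb''\|^2\le E+C\rho,
\]
because $2\rho\|\Delta\|\le r$ w.h.p. By Courant--Fischer, $\lambda_i(\Gb+\rho\Delta)\le E+C\rho$. The indices $1,\dots,i$ give $\lambda_i(\Gb-\rho\Delta)\ge E-C\rho$ in the same way. The other two bounds follow from $\Delta\succeq0$.
\end{proof}

\section{Proof of the results in Section \ref{sec:main1}}\label{app:proof1}

\subsection{Proof of Theorem \ref{thm:low}}\label{sub:low}
The argument applies to both bandwidths. Put $\rho=n^{-1/2}+\lambda/p$ and $\Delta=\diag(1+n\phi_j^2+u_{j1}^4)$. By \eqref{eq:key},
\[
\Wb=\omega\Bb\Kb\Bb+\Mb+(\Kb\circ\Mb-\Mb)+\Kb\circ(\Nb-\omega\mb b\mb b^\top-\Mb).
\]
W.h.p.\ each of the last two terms lies between $-C\rho\Delta$ and $C\rho\Delta$. For the first of them, use Lemma \ref{lem:K}(2), $\|\Mb\|\le C$ and $s_j^2\le C(\lambda/p)u_{j1}^2$. For the second, use Lemmas \ref{lem:null} and \ref{lem:K}(1).

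The matrix $\Bb\Kb\Bb$ is positive semidefinite and $\|\Bb\|\le1$. Lemma \ref{lem:K}(3) with $\mathcal C=\{0\}$ and $J=\emptyset$, together with \eqref{eq:lln}, gives w.h.p.
\[
\lambda_{m+1}(\omega\Bb\Kb\Bb)\le C\sum_js_j^{2m}\le Cn(\lambda/p)^m .
\]
By Weyl's inequality, for all $i>m$,
\begin{equation}\label{eq:sandwich}
\lambda_i(\Mb-C\rho\Delta)\le\lambda_i(\Wb)\le\lambda_{i-m}(\Mb+C\rho\Delta)+Cn(\lambda/p)^m .
\end{equation}
Here $\kappa\theta\asymp1$, and by \eqref{eq:lln} any bounded multiple of $\Delta$ satisfies the hypotheses of Lemma \ref{lem:weyl}. That lemma and \eqref{eq:rigid} show that, for $m<i\le n_\epsilon$, both outer eigenvalues in \eqref{eq:sandwich} are within $C\rho$ of $\gamma_\nu(i)$. \qed

\smallskip
For $i>p+m$, \eqref{eq:sandwich} and $\|\Delta\|\prec1$ also show that $\lambda_i(\Wb)$ is within $O_\prec(\rho+n(\lambda/p)^m)$ of the atom of $\nu$.

\subsection{Proof of Theorem \ref{thm:high}}\label{sub:high}
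The bounds on the entries of $\Gb$, and the same bounds for $\{\yb_i\}$, give
\begin{equation}\label{eq:entries}
\Nb(i,j)=\kappa\big(1+O_\prec(n^{-1/2})\big),\qquad \Wb_y(i,j)=\kappa\big(1+O_\prec(n^{-1/2})\big),\qquad i\ne j .
\end{equation}
The matrices $\Wb$, $\Wb_a$ and $\widetilde\Wb_a$ all have unit diagonal.

\begin{proof}[Proof of (1)]
The argument applies to both bandwidths. The matrix $\Wb_1$ is the kernel matrix of Lemma \ref{lem:K} at the points $s_i^0=\sqrt{2\upsilon\lambda/h}\,\zeta_i$. Since $u_{i1}=(\sqrt\lambda\,\zeta_i+y_{i1})/\sqrt{1+\lambda}$,
\[
|s_i-s_i^0|\le\sqrt{2\upsilon/h}\,(|\zeta_i|+|y_{i1}|)\prec n^{-1/2}.
\]
The function $e^{-x^2/2}$ is Lipschitz. So by \eqref{eq:key} and \eqref{eq:entries}, every entry of $\Wb-\Wb_a$ is $O_\prec(n^{-1/2})$. This proves \eqref{eq:close}.

For \eqref{eq:decay}, note that $\lambda_i(\Wb_a)-(1-\kappa)=\kappa\lambda_i(\Wb_1)\ge0$. Choose a constant $C_2$ with $\Prob(|\zeta_1|>C_2\sqrt{\log n})\le n^{-2}$, and let $J=\{j:|\zeta_j|>C_2\sqrt{\log n}\}$. Since $\Prob(|J|\ge q)\le n^{-q}$, w.h.p.\ $|J|\le\log n$. A grid $\mathcal C$ with spacing $\sqrt{\log n}$ and at most $C(1+\sqrt{\lambda/h})$ points satisfies $2\dist(s_j^0,\mathcal C)^2\le\log n$ for all $j\notin J$. Take $m=\lceil(D+8)\log n\rceil$. Lemma \ref{lem:K}(3) gives, for $i>m|\mathcal C|+\log n$,
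\[
\lambda_i(\Wb_1)\le n\,(e\log n/m)^m\le ne^{-m}\le n^{-D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
The points $s_j$ are independent, with densities bounded by $C\sqrt{p/\lambda}$. For $i\ne j$ we have $\Wb(i,j)\le\Kb(i,j)$ by \eqref{eq:key}. By \eqref{eq:three} and \eqref{eq:entries},
\begin{equation}\label{eq:ratio}
\widetilde\Wb_a(i,j)=\kappa\,\Wb(i,j)/\Wb_y(i,j)=\Wb(i,j)\big(1+O_\prec(n^{-1/2})\big).
\end{equation}
Given $s_i$, the entries $\Kb(i,j)$, $j\ne i$, are independent, lie in $[0,1]$ and have mean at most $C\sqrt{p/\lambda}$. Hence $\E\exp(\sum_{j\ne i}\Kb(i,j))\le\exp(Cn\sqrt{p/\lambda})$, and the row sums of $\Kb$ are $O_\prec(1+n^{(3-\alpha)/2})$. Thus $\|\Wb-\widetilde\Wb_a\|\prec n^{-1/2}(1+n^{(3-\alpha)/2})$, which is \eqref{eq:tilde}.

The density bound also gives $\Prob\big((s_i-s_j)^2\le2\upsilon(\lambda/p)^{1-t}\big)\le C(p/\lambda)^{t/2}$. Take a union bound over all pairs. With probability $1-O(n^{2-t(\alpha-1)/2})$, every off-diagonal entry of $\Kb$, and hence of $\Wb$, is at most $e^{-\upsilon(\lambda/p)^{1-t}}$. Summing over a row and using \eqref{eq:ratio} proves \eqref{eq:identity}.
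\end{proof}

\section{Proof of the results in Section \ref{sec:main2}}\label{app:proof2}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Part (1) was proved in Section \ref{sub:low}. The first two claims of (2) were proved in Section \ref{sub:high}, since now $\lambda/h\le1$. The last claim of (2) follows from $\|\Wb_a-\Wb_1\|\le(1-\kappa)n$ and $1-\kappa\le\theta\le Cn^{1-\alpha}$.

For (3), we first show that $\|\Ab\|\le C$ w.h.p. By \eqref{eq:key} and \eqref{eq:entries}, w.h.p.\ $c\Kb\le\Wb\le\Kb$ entrywise. If an interval $[k,k+1)$ contains $q$ of the points $s_i$, each of them has degree at least $cq$. Hence every column sum satisfies
\[
\sum_i\Ab(i,j)\le C\sum_{k\in\mathbb Z}\ \max_{k\le s\le k+1}e^{-(s-s_j)^2/2}\le C .
\]
The row sums equal one, so $\|\Ab\|\le C$.

Next, $\log\Wb_c(i,j)\prec\sqrt\lambda/h\le p^{-1/2}$. By \eqref{eq:three} and \eqref{eq:entries}, each entry of $\Wb_a$ is the corresponding entry of $\Wb$ times $1+O_\prec(n^{-1/2})$. The same then holds for the degrees, so $|\Ab_a(i,j)-\Ab(i,j)|\prec n^{-1/2}\Ab(i,j)$. As $\Ab$ has nonnegative entries, $\|\Ab_a-\Ab\|\prec n^{-1/2}$. For $\alpha>1$ the same argument applies to $\Wb_1$, with relative error $O_\prec(n^{-1/2}+n^{1-\alpha})$.

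Finally, $\Ab_a-(1-\kappa)\Db_a^{-1}=\kappa\Db_a^{-1}\Wb_1$ and $\Db_a\succeq\Ib$. The $i$-th singular value of this matrix is therefore at most $\kappa\lambda_i(\Wb_1)$, which is bounded by \eqref{eq:decay}.
\end{proof}

\section{Verification of Remark \ref{rem:high}}\label{app:ex}

These examples are not used in the proofs. In both, $h=p$ and the noise is Gaussian.

\subsection{The failure probability}
Let $\alpha>1$, let $\zeta_1$ be uniform on $[-\sqrt3,\sqrt3]$, and put $\delta=\frac12(p/\lambda)^{t/2}$. The probability that no two of the $\zeta_i$ are within $\delta$ of each other is $(1-(n-1)\delta/(2\sqrt3))_+^n\le e^{-cn^2\delta}$. If $|\zeta_i-\zeta_j|\le\delta$, then $\|\xb_i-\xb_j\|^2\le2\lambda\delta^2+2\|\yb_i-\yb_j\|^2$, and so
\[
\Wb(i,j)\ge\Wb_y(i,j)^2\,e^{-\frac\upsilon2(\lambda/p)^{1-t}} .
\]
By \eqref{eq:entries} and \eqref{eq:ratio}, this one entry w.h.p.\ violates both bounds in \eqref{eq:identity}, even if they are multiplied by a constant. The failure probability is thus at least $c\min\{1,n^{2-t(\alpha-1)/2}\}$. For instance, $\alpha=4$ and $t=3/4$ satisfy the condition $\alpha>2/t+1$ of \cite{DW}, yet \eqref{eq:identity} fails with probability tending to one.

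\subsection{The bound on the density}
Let $\alpha=3$, and let $\zeta_1$ be bounded and symmetric, with density comparable to $|x|^{-1/2}$ near zero. With probability tending to one, $J=\{j:|\zeta_j|\le1/n\}$ has at least $c\sqrt n$ elements. For distinct $i,j\in J$ we have $\Wb(i,j)\ge c$ w.h.p., and so \eqref{eq:ratio} gives
\[
|\Wb(i,j)-\widetilde\Wb_a(i,j)|\ge c\,\big|p^{-1}\|\yb_i-\yb_j\|^2-2\big| .
\]
Let $i=\min J$, and condition on the signal and on $\yb_i$. The variables $\|\yb_i-\yb_j\|^2$ are independent noncentral chi-square variables, with densities at most $Cp^{-1/2}$. With probability tending to one, at least half of those with $j\in J\setminus\{i\}$ differ from $2p$ by $c\sqrt p$ or more. Row $i$ then shows that $\|\Wb-\widetilde\Wb_a\|\ge cn^{-1/4}$, whereas \eqref{eq:tilde} would give $\|\Wb-\widetilde\Wb_a\|\prec n^{-1/2}$.

\begin{thebibliography}{99}

\bibitem{ALPT} R.~Adamczak, A.~E. Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. \emph{J. Amer. Math. Soc.} 23:535--561, 2010.

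\bibitem{Bel} M.~Belkin. Approximation beats concentration? An approximation view on inference with smooth radial kernels. \emph{Proc. Mach. Learn. Res.} 75:1348--1361, 2018.

\bibitem{BN} M.~Belkin and P.~Niyogi. Laplacian eigenmaps for dimensionality reduction and data representation. \emph{Neural Comput.} 15:1373--1396, 2003.

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T. Yau and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19(33), 2014. arXiv:1308.5729.

\bibitem{CL} R.~R. Coifman and S.~Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.} 21:5--30, 2006.

\bibitem{DM} X.~Ding and R.~Ma. Learning low-dimensional nonlinear structures from high-dimensional noisy data: an integral operator approach. \emph{Ann. Statist.} 51, 2023. arXiv:2203.00126.

\bibitem{DW} X.~Ding and H.-T. Wu. Impact of signal-to-noise ratio and bandwidth on graph Laplacian spectrum from high-dimensional noisy point cloud. arXiv:2011.10725. Statements are cited from the arXiv version.

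\bibitem{EK1} N.~El Karoui. The spectrum of kernel random matrices. \emph{Ann. Statist.} 38:1--50, 2010.

\bibitem{EK2} N.~El Karoui. On information plus noise kernel random matrices. \emph{Ann. Statist.} 38:3191--3216, 2010.

\bibitem{EKW} N.~El Karoui and H.-T. Wu. Graph connection Laplacian methods can be made robust to noise. \emph{Ann. Statist.} 44:346--372, 2016.

\bibitem{ESY} L.~Erd\H os, B.~Schlein and H.-T. Yau. Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices. \emph{Ann. Probab.} 37:815--852, 2009.

\bibitem{KRM} C.~Kaushik, J.~Romberg and V.~Muthukumar. A general technique for approximating high-dimensional empirical kernel matrices. arXiv:2511.03892, 2025.

\bibitem{LCK} B.~Landa, R.~R. Coifman and Y.~Kluger. Doubly stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. \emph{SIAM J. Math. Data Sci.} 3:388--413, 2021.

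\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18(82), 2013.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
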